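\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\FC}{\mathcal FC_b^\infty}
\newcommand{\FL}{\mathcal F{\rm Lip}_b}

\begin{document}

\title[Gradient estimates with non-convex potentials]{Gradient estimates for non-convex perturbations of Ornstein--Uhlenbeck semigroups on infinite dimensional convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a non-degenerate centred Gaussian measure on a separable Hilbert space, let $\Om$ be an open convex set and let $T_\Om(t)$ be the Neumann semigroup of the measure $\nu=e^{-U}\gamma$, built on the Malliavin or on the Fr\'echet gradient. For convex $U$, Angiuli, Ferrari and Pallara proved a pointwise gradient estimate with exponential decay. We remove the convexity of $U$. For a class of potentials containing every sum of a continuous convex function and a Lipschitz function, we prove that
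\[
|DT_\Om(t)f|^p\le C^pe^{-p\Lambda t}\,T_\Om(t)|Df|^p,\qquad t>0,\ \nu\text{-a.e. in }\Om,
\]
for all $p\in[1,\infty)$, the endpoint $p=1$ included. Neither smallness nor a lower bound on the Hessian is required. The constants come from a one dimensional problem, the rate $\Lambda>0$ is optimal for Lipschitz perturbations, and the convex estimate is recovered with $C=1$. We also obtain a gradient-function estimate with optimal constant. In $\R^n$ the method gives dimension-free exponential contraction in every Wasserstein distance $\mathcal W_p$, $1\le p\le\infty$, for drifts which are dissipative only at large distances. This answers the Euclidean case of a question of F.-Y. Wang.
\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with pointwise gradient estimates for parabolic problems in infinitely many variables. The data are a separable Hilbert space $X$, a centred Gaussian measure $\gamma$ whose covariance $Q$ has eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$, an open convex set $\Om$ and a potential $U$. We put $\nu=e^{-U}\gamma$ on $\Om$ and study the semigroup $T_\Om(t)$ of the form
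\[
(f,g)\mapsto\int_\Om\langle D_Rf,D_Rg\rangle\,d\nu,\qquad D_R=RD,
\]
where $R$ is a positive operator, diagonal in an eigenbasis of $Q$. The choice $R=Q^{1/2}$ gives the Malliavin gradient and $R={\rm Id}$ gives the Fr\'echet gradient.

Extending results of Cappa \cite{Cap} (for $U=0$) and of Da Prato and Zabczyk \cite{DZ} (for $\Om=X$), Angiuli, Ferrari and Pallara \cite[Theorem 3.1]{AFP} proved an estimate of the form
\begin{equation}\label{old}
|D_RT_\Om(t)f|^p\le e^{-p\kappa t}\,T_\Om(t)|D_Rf|^p,\qquad p\in[1,\infty),
\end{equation}
when $U$ is convex and of class $C^2$ and the distance from $\Om$ is regular enough. Here $\kappa$ is the bottom of the spectrum of $R^2Q^{-1}$. The rate printed in \cite{AFP} is $\lambda_1^{-1}$. This is the value of $\kappa$ for $R={\rm Id}$, the normalisation of the finite dimensional operators used there. For $R=Q^{1/2}$ one has $\kappa=1$, and by Mehler's formula no larger rate is possible when $U=0$ and $\Om=X$. A general $R$ lets us cover both readings.

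The proof of \eqref{old} follows Bakry and \'Emery \cite{BE} and rests on a pointwise lower bound for the Hessian of the potential. Our main result, Theorem \ref{main}, needs no such bound. We take $U=V+W$, where $V$ is convex and continuous and $W$ satisfies a one-sided condition on the increments of its gradient, and we prove that
\begin{equation}\label{new}
|D_RT_\Om(t)f|^p\le A(t)^p\,T_\Om(t)|D_Rf|^p,\qquad A(t)\le Ce^{-\Lambda t},\qquad p\in[1,\infty).
\end{equation}
The function $A$ is given by an explicit formula in terms of a one dimensional heat equation, and $\Lambda>0$ is the bottom of the spectrum of that equation. Every Lipschitz $W$ is admissible, and so is the Allen--Cahn potential with wells of any depth. For $W=0$ the formula gives $A(t)=e^{-\kappa t}$, which is \eqref{old} without regularity assumptions. If in addition $R={\rm Id}$ and $\Om$ is bounded, we obtain a rate strictly larger than $\lambda_1^{-1}$.

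To our knowledge, \eqref{new} is new in this generality even in $\R^n$. There, by Kuwada's duality \cite{Ku}, it amounts to contraction in the Wasserstein distance $\mathcal W_{p'}$, where $p'$ is the conjugate exponent. Consider a drift $b$ such that, for some $K_1,K_2,r_0>0$,
\begin{equation}\label{eberle}
\langle b(x)-b(y),x-y\rangle\le\begin{cases}K_1|x-y|^2,&|x-y|\le r_0,\\-K_2|x-y|^2,&|x-y|>r_0.\end{cases}
\end{equation}
Reflection coupling gives exponential contraction in $\mathcal W_1$, that is, decay of Lipschitz norms (see \cite{CW,Eb}). The $\mathcal W_p$ bounds of Luo and Wang \cite{LW} contain the term $|x-y|^{1/p}$ and do not control gradients. F.-Y. Wang \cite{Wa} proved contraction for all $p$ when the semigroup is ultracontractive and the curvature is bounded below, and he left open whether \eqref{eberle} suffices. Monmarch\'e obtained contraction with $1<p<\infty$ for large noise \cite{Mo1}, and under the negativity of a Feynman--Kac eigenvalue \cite{Mo2}. In \cite{Mo2} he also shows that synchronous coupling cannot give the general case, and he suggests that $\mathcal W_2$ contraction might fail at low temperature. Very recently Baudoin and Yang \cite{BY} obtained estimates with $p=1$ without curvature assumptions, with exponential decay on compact manifolds. They work under volume doubling, which is not available here. Theorem \ref{wass} below shows that \eqref{eberle} always suffices, for all $p\in[1,\infty]$ and with constants independent of $p$ and $n$.

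The proof has two steps. Let $\I$ be the Gaussian isoperimetric function and $P_t$ a finite dimensional Neumann semigroup. We first show that
\begin{equation}\label{revintro}
|\nabla P_tf|\le a(t)\,\I(P_tf),\qquad 0\le f\le1,
\end{equation}
where $a$ decays exponentially and $a(t)=(2t)^{-1/2}+O(1)$ as $t\to0$. Under a curvature bound such an inequality is due to Bakry and Ledoux \cite{BL}; related Harnack inequalities for non-convex potentials are in \cite{LuW}. We get it by applying the two-point maximum principle of Andrews and Clutterbuck \cite{AC} to $\Phi^{-1}(P_tf)$, where $\Phi$ is the normal distribution function.

In the literature \eqref{revintro} is a consequence of the gradient estimate with $p=1$. Our second step, which is the main new point, reverses this implication. The interpolation of $\I$ along the semigroup (see \cite{BL,BBBC}) turns \eqref{revintro} into a Volterra inequality for the best constant in the gradient estimate. This inequality is critical at $t=0$, and it can be solved because the leading term of $a$ is exactly $(2t)^{-1/2}$.

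The inequality \eqref{revintro} also extends the gradient-function estimate \cite[Theorem 3.3]{AFP} to our potentials and gives its optimal constant. Isoperimetric and logarithmic Sobolev inequalities follow as well. We keep the convexity of $\Om$, we do not treat the Riemannian part of Wang's question, and we do not claim that $C$ is optimal when $W\ne0$.

\section*{Notations}

The norm and the inner product of $X$ and of $\R^n$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. We write $G$ for a standard normal variable, $\Phi$ for its distribution function, and $\|G\|_q=(\E|G|^q)^{1/q}$. We set $\I=\Phi'\circ\Phi^{-1}$ on $(0,1)$ and $\I(0)=\I(1)=0$. Then $\I$ is continuous and concave, $0\le\I\le1$, and $\I\I''=-1$ on $(0,1)$. For functions of $(t,r)$, primes denote derivatives in $r$. The Malliavin Sobolev space is $D^{1,2}(X,\gamma)$, and $\partial_h$ is the derivative along a Cameron--Martin vector $h$ (see \cite[Chapter 5]{Bog}).

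\section{Assumptions and preliminaries}

Let $(v_k)$ be an orthonormal basis of $X$ with $Qv_k=\lambda_kv_k$, and let $X_0$ be its linear span.

\begin{hyp}\label{hR}
$Rv_k=r_kv_k$, where $(r_k)$ is a bounded sequence of positive numbers and $\kappa:=\inf_kr_k^2/\lambda_k>0$.
\end{hyp}

For $h\in X_0$ we put $|h|_R=|R^{-1}h|$. We use the maps
\[
\Pi_nx=(\langle x,v_k\rangle/r_k)_{k\le n}\in\R^n,\qquad\Sigma_n\xi=\sum_{k\le n}r_k\xi_kv_k,\qquad J_n=\Sigma_n\Pi_n .
\]
Thus $|\Sigma_n\xi|_R=|\xi|$, and $J_n$ is an orthogonal projection. The space $\FC$ (resp. $\FL$) consists of the functions $f=\varphi\circ\Pi_n$ with $n\in\mathbb N$ and $\varphi\in C_b^\infty(\R^n)$ (resp. $\varphi$ bounded and Lipschitz). For such $f$ we have $D_Rf=\sum_{k\le n}(\partial_k\varphi\circ\Pi_n)v_k$.

The lack of convexity is measured by a function of one variable.

\begin{hyp}\label{hm}
$\ell\in(0,\infty]$ and $m:[0,\infty)\to\R$ is continuous. If $\ell=\infty$, then $\limsup_{r\to\infty}m(r)<0$.
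\end{hyp}

\begin{hyp}\label{hU}
$\Om\subseteq X$ is non-empty, open and convex, and $|x-y|_R\le2\ell$ for all $x,y\in\Om\cap X_0$. Moreover $U=V+W$, where
\begin{enumerate}[\rm(i)]
\item $V:\Om\to\R$ is convex and continuous;
\item $W\in D^{1,2}(X,\gamma)$ and $e^{-W}\in L^q(X,\gamma)$ for some $q>1$;
\item for every $h\in X_0$ and $\gamma$-a.e. $x$,
\begin{equation}\label{profile}
\partial_hW(x+h)-\partial_hW(x)+\kappa|h|_R^2\ge-2|h|_R\,m(|h|_R/2).
\end{equation}
\end{enumerate}
\end{hyp}

\begin{rmk}\label{examples}
The choice $\ell=\infty$ puts no restriction on $\Om$. In the following examples $V$ is arbitrary.
\begin{enumerate}[\rm(a)]
\item $W=0$ and $m(r)=-\kappa r$. This contains the setting of \cite{AFP}.
\item $W$ is Borel and $|W(x+Ry)-W(x)|\le K|y|$ for all $x,y\in X$. Then $W$ is Lipschitz along the Cameron--Martin space, so (ii) holds (see \cite[Sections 4.5 and 5.11]{Bog}). Condition (iii) holds with $m(r)=K-\kappa r$.
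\item $X=L^2(0,1)$, $Q$ is the inverse of the Dirichlet operator $-d^2/ds^2$, $R={\rm Id}$ and $W(x)=\int_0^1(x^4/4-cx^2/2)\,ds$ with $c>0$. This is the stochastic Allen--Cahn equation. The function $W$ is a measurable polynomial and is bounded below, so (ii) holds. Since $((x+h)^3-x^3)h\ge h^4/4$ and $\int_0^1h^4ds\ge|h|^4$, condition (iii) holds with $m(r)=(c-\pi^2)r-r^3$.
\end{enumerate}
\end{rmk}

These hypotheses are in force from now on. We set $\rho=e^{-U}$ in $\Om$, $\rho=0$ elsewhere, and $\nu=\rho\gamma$. Since $V$ has a continuous affine minorant, H\"older's inequality and Fernique's theorem give $0<\nu(\Om)<\infty$.

\begin{prop}\label{closable}
We have $\gamma(\partial\Om)=0$, and $D_R:\FC\to L^p(\Om,\nu;X)$ is closable in $L^p(\Om,\nu)$ for every $p\in[1,\infty)$.
\end{prop}

\begin{proof}
Let $(h_j)\subset X_0\setminus\{0\}$ be dense in $X$. The sets $\{x\in\partial\Om:x+h_j\in\Om\}$ cover $\partial\Om$. By convexity the $j$-th set meets each line parallel to $h_j$ in at most two points. The conditional measures of $\gamma$ on these lines have no atoms, so each of the sets is negligible.

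Now let $f_j\to0$ and $D_Rf_j\to F$ in $L^p$, and fix $k$. On almost every line parallel to $v_k$ the function $W$ is in $W^{1,2}_{\rm loc}$. Hence $\rho$ is locally essentially bounded away from zero on the open interval in which the line meets $\Om$. By Fubini's theorem, along a subsequence, $f_j\to0$ and $r_k\partial_{v_k}f_j\to\langle F,v_k\rangle$ in $L^1_{\rm loc}$ of almost every such interval. Thus $\langle F,v_k\rangle=0$ $\nu$-a.e.
\end{proof}

The domain of the closure is denoted by $D^{1,p}(\Om,\nu)$. By mollification it contains $\FL$. The form $\int_\Om|D_Rf|^2d\nu$ on $D^{1,2}(\Om,\nu)$ is a Dirichlet form. We call $L_\Om$ its generator and $T_\Om(t)$ its semigroup. The latter is symmetric, positive and contractive in every $L^p(\Om,\nu)$, and $T_\Om(t)1=1$.

We now introduce the one dimensional problem. Let $M(r)=\int_0^rm$ and let $\sigma$ be the finite measure $e^{M(r)}dr$ on $(0,\ell)$. Let $\M$ be the non-negative self-adjoint operator in $L^2(\sigma)$ associated with the Dirichlet form $\int_0^\ell\psi'^2d\sigma$ on the domain $\{\psi:\psi,\psi'\in L^2(\sigma),\ \psi(0)=0\}$. It acts as $\M\psi=-\psi''-m\psi'$. We define
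\[
\Lambda=\inf{\rm spec}\,\M,\qquad S(t,\cdot)=e^{-t\M}1,\qquad a(t)=\sqrt{\pi/2}\;S'(t,0).
\]
By Muckenhoupt's criterion \cite{Mu}, $\Lambda>0$ if $\sup_r\sigma((r,\ell))\int_0^re^{-M}<\infty$. This is clear when $\ell<\infty$. If $m\le-c<0$ near infinity, then for large $r$ the two factors are at most $e^{M(r)}/c$ and ${\rm const}+e^{-M(r)}/c$. So $\Lambda>0$ in all cases.

\begin{lemm}\label{model}
The following properties hold.
\begin{enumerate}[\rm(i)]
\item $S\in C^{1,2}((0,\infty)\times[0,\ell))$, $\partial_tS=S''+mS'$, $S(t,0)=0$, $0\le S\le1$ and $S'\ge0$. As $t\to0$, $S(t,\cdot)\to1$ uniformly on $[\delta,\ell)$ for every $\delta\in(0,\ell)$.
\item The function $a$ is positive and continuous, and $e^{\Lambda t}a(t)$ is non-increasing.
\item $a(t)=(2t)^{-1/2}+O(1)$ as $t\to0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $t\mapsto S(t,\cdot)$ is smooth with values in $D(\M^2)\subset C^2([0,\ell))$. The semigroup is sub-Markovian, so $0\le S\le1$ and $S(t+s,\cdot)=e^{-t\M}S(s,\cdot)\le S(t,\cdot)$. Testing the equation with $z\mapsto\min\{1,(z-r)_+/\eps\}$ and letting $\eps\to0$, we find
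\[
e^{M(r)}S'(t,r)=-\int_r^\ell\partial_tS\,d\sigma\ge0 .
\]
Monotonicity in $r$ and convergence to $1$ in $L^2(\sigma)$ complete the proof of (i). For $r=0$ the identity reads $S'(t,0)=\int_{[\Lambda,\infty)}\lambda e^{-\lambda t}d\varsigma(\lambda)$, where $\varsigma$ is the spectral measure of the function $1$. This gives (ii).

To prove (iii), fix $\delta\in(0,\ell)$ and let $k=\max_{[0,\delta]}|m|$. For $c\in\R$ put
\[
S_c(t,r)=\Phi\Big(\frac{ct+r}{\sqrt{2t}}\Big)-e^{-cr}\Phi\Big(\frac{ct-r}{\sqrt{2t}}\Big).
\]
This is the probability that the diffusion with generator $\partial_r^2+c\partial_r$, started at $r$, stays positive up to time $t$. It takes values in $[0,1]$, is non-decreasing in $r$ and solves $\partial_tS_c=S_c''+cS_c'$. Moreover $S_c'(t,0)=(\pi t)^{-1/2}+O(1)$ as $t\to0$.

Let $\psi(r)=\int_0^re^{-M}/\int_0^\delta e^{-M}$, so that $\psi''+m\psi'=0$. Both $z=S-S_k-\psi$ and $z=S_{-k}-\psi-S$ satisfy $\partial_tz\le z''+mz'$ in $(0,\delta)$, and $z\le0$ at $r=0$ and $r=\delta$. Hence $\int_0^\delta z_+^2d\sigma$ is non-increasing in $t$. It tends to $0$ as $t\to0$, so $z\le0$. Thus $S_{-k}-\psi\le S\le S_k+\psi$ on $[0,\delta]$, with equality at $r=0$. Differentiating at $r=0$ we get (iii).
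\end{proof}

By (iii), $a(s)^2-1/(2s)$ is integrable near $0$, and we can define
\begin{equation}\label{AB}
B(t)=\sqrt{2t}\,\exp\int_0^t\Big(a(s)^2-\frac1{2s}\Big)ds,\qquad A(t)=a(t)B(t).
\end{equation}
These functions satisfy
\begin{equation}\label{ode}
\frac{dB}{dt}=a^2B=aA,\qquad B(0^+)=0,\qquad A(0^+)=1 .
\end{equation}
By (ii), $a^2$ is integrable at infinity. Therefore
\begin{equation}\label{const}
B_\infty:=\lim_{t\to\infty}B(t)<\infty,\qquad C:=\sup_{t>0}e^{\Lambda t}A(t)<\infty .
\end{equation}
All these quantities depend only on $m$ and $\ell$.

\begin{rmk}\label{convex}
If $m(r)=-\kappa r$ and $\ell=\infty$, a direct computation gives $\Lambda=\kappa$, $S(t,r)=2\Phi(a(t)r)-1$ and
\[
a(t)^2=\frac{\kappa}{e^{2\kappa t}-1},\qquad B(t)^2=\frac{1-e^{-2\kappa t}}{\kappa},\qquad A(t)=e^{-\kappa t}.
\]
\end{rmk}

\section{Reduction to finite dimension}

\subsection{Neumann problems in $\R^n$}\label{finite}

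Let $O\subset\R^n$ be a bounded smooth domain of diameter less than $2\ell$, with outer normal $\mathbf n$. We assume that $O$ is strictly convex, in the sense that $\langle x-y,\mathbf n(x)\rangle>0$ for $x\in\partial O$ and $y\in\overline O\setminus\{x\}$. Let $b\in C^\infty(\overline O;\R^n)$ be a vector field, not necessarily a gradient, such that
\begin{equation}\label{drift}
\langle b(x)-b(y),x-y\rangle\le2|x-y|\,m(|x-y|/2),\qquad x,y\in\overline O .
\end{equation}
Let $P_t$ be the Neumann semigroup of $\mathcal L=\Delta+\langle b,\nabla\rangle$. By classical parabolic theory it has a smooth kernel. For $f\in C(\overline O)$ the function $P_tf(x)$ is continuous on $[0,\infty)\times\overline O$ and smooth up to the boundary for $t>0$.

\begin{prop}\label{reverse}
If $f\in C(\overline O)$ and $0\le f\le1$, then $|\nabla P_tf|\le a(t)\I(P_tf)$ in $\overline O$ for all $t>0$.
\end{prop}

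\begin{proof}
By approximation we may assume that $\eta\le f\le1-\eta$ for some $\eta\in(0,1/2)$. Set
\[
w=\Phi^{-1}(P_tf),\qquad\bar w=\Phi^{-1}\big(\tfrac12+(\tfrac12-\eta)S\big).
\]
Since $\Phi''(s)=-s\Phi'(s)$, we have
\[
\partial_tw=\mathcal Lw-w|\nabla w|^2,\qquad\partial_t\bar w=\bar w''+m\bar w'-\bar w\bar w'^2 .
\]
Moreover $w$ satisfies the Neumann condition, and $\bar w,\bar w'\ge0$. Let $\ell_0=\frac12{\rm diam}\,O<\ell$, $c>\max_{[0,\ell_0]}|m|$ and $\eps>0$. The function $\omega=\bar w+\eps e^{ct}(1+r)$ satisfies $\omega>\bar w\ge0$ and $\omega'>\bar w'\ge0$. Hence
\begin{equation}\label{super}
\partial_t\omega>\omega''+m\omega'-\omega\omega'^2,\qquad t>0,\ r\in[0,\ell_0].
\end{equation}
We claim that
\[
Z(t,x,y):=w(t,x)-w(t,y)-2\omega(t,|x-y|/2)<0,\qquad t>0,\ x,y\in\overline O .
\]
This is true for small $t$. Near the diagonal it follows from the uniform continuity of $w$. Away from the diagonal it follows from $|w|\le\Phi^{-1}(1-\eta)$, because there $\bar w\to\Phi^{-1}(1-\eta)$ uniformly as $t\to0$.

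If the claim fails, there are a first time $t>0$ and points $x,y$ at which $Z(t,\cdot,\cdot)$ attains the maximum value $0$. Clearly $x\ne y$. Put $r=|x-y|/2$ and $e=(x-y)/|x-y|$. If $x\in\partial O$, the derivative of $Z$ in $x$ along $\mathbf n(x)$ equals $-\omega'\langle e,\mathbf n(x)\rangle<0$, which is impossible at a maximum. The same argument applies to $y$. So both points are interior, and
\[
\nabla w(t,x)=\nabla w(t,y)=\omega'e,\qquad w(t,x)-w(t,y)=2\omega .
\]
Complete $e$ to an orthonormal basis $e,e_2,\dots,e_n$. The second derivatives of $Z$ along $(e,-e)$ and along each $(e_i,e_i)$ are non-positive. Adding them gives $\Delta w(t,x)-\Delta w(t,y)\le2\omega''$. By \eqref{drift} and \eqref{super},
\[
0\le\partial_tZ\le2\omega''+2m(r)\omega'-2\omega\omega'^2-2\partial_t\omega<0 .
\]
This contradiction proves the claim.

Letting $\eps\to0$ and then $y\to x$, we obtain
\[
|\nabla w|\le\bar w'(t,0)=\sqrt{2\pi}\,(\tfrac12-\eta)S'(t,0)\le a(t).
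\]
Since $\nabla w=\nabla P_tf/\I(P_tf)$, the proof is complete.
\end{proof}

\begin{thm}\label{strong}
For every Lipschitz function $f$ on $\overline O$ and every $t>0$,
\begin{equation}\label{strongeq}
|\nabla P_tf|\le A(t)P_t|\nabla f|\qquad\text{in }\overline O .
\end{equation}
If moreover $0\le f\le1$, then
\begin{equation}\label{bobkov}
\I(P_tf)\le P_t\I(f)+B(t)P_t|\nabla f| .
\end{equation}
\end{thm}

\begin{proof}
Let $\alpha(t)$ be the least constant such that $|\nabla P_tf|\le\alpha(t)P_t|\nabla f|$ for all Lipschitz $f$.

\emph{Step 1.} We start from the classical bound $\alpha(t)\le e^{kt}$, where $k$ is the Lipschitz constant of $b$. To recall its proof, drive the reflected diffusions started at $x$ and $y$ by the same Brownian motion. Since $O$ is convex, their distance at time $t$ is at most $e^{kt}|x-y|$ (see \cite{Ta}). This gives the bound for $f\in C^1(\overline O)$, and mollification extends it to Lipschitz $f$. Consequently
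\[
\theta(t):=\sup_{0<s\le t}\frac{\alpha(s)}{A(s)}
\]
is finite and non-decreasing, and $\theta(0^+)\le1$ by \eqref{ode}. We use nothing else about $k$. Put $F(t)=\int_0^t\theta\,dB$.

\emph{Step 2.} Let $f$ be Lipschitz with values in $(0,1)$, and let $u_s=P_sf$. The function $\I(u_s)$ satisfies the Neumann condition, and $(\partial_s-\mathcal L)\I(u_s)=|\nabla u_s|^2/\I(u_s)$. By Proposition \ref{reverse}, for $0<s<t$,
\[
\frac d{ds}P_{t-s}\I(u_s)=P_{t-s}\Big(\frac{|\nabla u_s|^2}{\I(u_s)}\Big)\le a(s)P_{t-s}|\nabla u_s|\le a(s)A(s)\theta(s)P_t|\nabla f| .
\]
Integrating and using \eqref{ode}, we get
\begin{equation}\label{pre}
\I(P_tf)\le P_t\I(f)+F(t)P_t|\nabla f| .
\end{equation}
By approximation this holds whenever $f$ is Lipschitz and $0\le f\le1$.

\emph{Step 3.} Let $f$ be any Lipschitz function, $c=\min f$ and $\delta>0$. We slice $f$ by setting
\begin{equation}\label{slices}
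f_j=\min\{1,\delta^{-1}(f-c-j\delta)_+\},\qquad j\ge0 .
\end{equation}
Only finitely many $f_j$ are non-zero, $f=c+\delta\sum_jf_j$, and $\delta\sum_j|\nabla f_j|=|\nabla f|$ a.e. At each point at most one $f_j$ lies in $(0,1)$, so $\sum_j\I(f_j)\le1$. Proposition \ref{reverse} and \eqref{pre} yield
\[
|\nabla P_tf|\le a(t)\,\delta\sum_j\I(P_tf_j)\le a(t)\big(\delta+F(t)P_t|\nabla f|\big).
\]
Letting $\delta\to0$ we obtain $\alpha(t)\le a(t)F(t)$, that is,
\[
\frac{\alpha(t)}{A(t)}\le\frac1{B(t)}\int_0^t\theta\,dB .
\]

\emph{Step 4.} The right hand side is the mean of the non-decreasing function $\theta$ over $(0,t)$ with respect to $dB$. It is therefore non-decreasing in $t$, and so it also bounds $\theta(t)$. In other words,
\[
\int_0^t(\theta(t)-\theta(s))\,dB(s)\le0 .
\]
The integrand is non-negative and $dB/ds>0$, so $\theta(s)=\theta(t)$ for a.e. $s\in(0,t)$. Hence $\theta(t)=\theta(0^+)\le1$, which is \eqref{strongeq}. It follows that $F\le B$, and \eqref{pre} gives \eqref{bobkov}.
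\end{proof}

\begin{cor}\label{local}
For every Lipschitz function $f$ on $\overline O$, $t>0$ and $p\in(1,\infty)$,
\begin{gather}
|\nabla P_tf|\le\|G\|_{p'}\,a(t)\,(P_t|f|^p)^{1/p},\label{gf}\\
P_t(f^2\log f^2)-P_tf^2\log P_tf^2\le2B(t)^2P_t|\nabla f|^2.\label{llsi}
\end{gather}
\end{cor}

\begin{proof}
Fix $x$ and choose a non-decreasing function $g$ such that $g(G)$ has the law of $f$ under $P_t(x,\cdot)$. With $f_j$ as in \eqref{slices}, we have $|\nabla P_tf(x)|\le a(t)\delta\sum_j\I(P_tf_j(x))$. If $j=\lfloor(s-c)/\delta\rfloor$, then $P_tf_j(x)\to\mathbb P(g(G)>s)$ as $\delta\to0$, for all but countably many $s>c$. By dominated convergence,
\[
|\nabla P_tf(x)|\le a(t)\int_c^\infty\I\big(\mathbb P(g(G)>s)\big)ds .
\]
The set $\{g>s\}$ is a half-line, possibly empty or equal to $\R$, so the integrand equals $\E[G1_{\{g(G)>s\}}]$. The integral is therefore $\E[Gg(G)]$, and H\"older's inequality gives \eqref{gf}.

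For \eqref{llsi} we use the standard interpolation. Let $u=f^2+\eps$. By \eqref{strongeq} and the Cauchy--Schwarz inequality,
\begin{align*}
P_t(u\log u)-P_tu\log P_tu&=\int_0^tP_{t-s}\Big(\frac{|\nabla P_su|^2}{P_su}\Big)ds\\
&\le P_t\Big(\frac{|\nabla u|^2}{u}\Big)\int_0^tA(s)^2ds .
\end{align*}
Now $|\nabla u|^2/u\le4|\nabla f|^2$, and $\int_0^tA^2ds=B(t)^2/2$ by \eqref{ode}. Let $\eps\to0$.
\end{proof}

\subsection{Passing to infinite dimension}

The measure $\gamma_n=\gamma\circ\Pi_n^{-1}$ has density proportional to $\exp(-\frac12\sum_{k\le n}\kappa_k\xi_k^2)$, where $\kappa_k=r_k^2/\lambda_k\ge\kappa$.

\begin{lemm}\label{density}
For all large $n$ there are a domain $O_n\subset\R^n$ as in Subsection \ref{finite} and a function $U_n\in C^\infty(\overline{O_n})$ such that
\begin{enumerate}[\rm(i)]
\item $b_n(\xi)=-(\kappa_k\xi_k)_{k\le n}-\nabla U_n(\xi)$ satisfies \eqref{drift} in $\overline{O_n}$;
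\item $\rho_n:=(1_{O_n}e^{-U_n})\circ\Pi_n$ converges to $\rho$ in $L^1(X,\gamma)$.
\end{enumerate}
\end{lemm}

\begin{proof}
The set $\Om_n=\Sigma_n^{-1}(\Om)$ is open and convex, has diameter at most $2\ell$, and is non-empty for large $n$. Define $V_n=V\circ\Sigma_n$ on $\Om_n$ and
\[
W_n(\xi)=\int_XW(\Sigma_n\xi+y-J_ny)\,d\gamma(y),\qquad\tilde\rho_n=(1_{\Om_n}e^{-V_n-W_n})\circ\Pi_n .
\]
The functions $W_n\circ\Pi_n$ are conditional expectations of $W$. They converge to $W$ a.e., and $\|e^{-W_n}\|_{L^q(\gamma_n)}\le\|e^{-W}\|_{L^q(\gamma)}$ by Jensen's inequality. Since $J_nx\to x$, $V$ is continuous and $\gamma(\partial\Om)=0$, we have $\tilde\rho_n\to\rho$ a.e. Also $-V(J_nx)\le c(1+|x|)$ whenever $J_nx\in\Om$, with $c$ independent of $n$. So $(\tilde\rho_n)$ is bounded in $L^{q_1}(X,\gamma)$ for $1<q_1<q$, and $\tilde\rho_n\to\rho$ in $L^1(X,\gamma)$.

An open convex set can be exhausted by relatively compact, smooth, strictly convex domains. We choose such a domain $O_n\Subset\Om_n$ with
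\[
\int_{\Om_n\setminus O_n}e^{-V_n-W_n}d\gamma_n<1/n .
\]
Its diameter is less than $2\ell$. Let $\zeta_\eps$ be a standard mollifier. As $\eps\to0$, $V_n*\zeta_\eps\to V_n$ uniformly in $O_n$ and $W_n*\zeta_\eps\to W_n$ a.e. Moreover $e^{-W_n*\zeta_\eps}\le e^{-W_n}*\zeta_\eps$ is bounded in $L^q(O_n)$. So for small $\eps$ the function $U_n=(V_n+W_n)*\zeta_\eps$ satisfies $\int_{O_n}|e^{-U_n}-e^{-V_n-W_n}|d\gamma_n<1/n$. This proves (ii).

Conditional expectation commutes with the derivatives along $v_1,\dots,v_n$ (see \cite[Proposition 5.4.5]{Bog}). Hence $W_n\in W^{1,2}_{\rm loc}(\R^n)$, and \eqref{profile} with $h=\Sigma_nz$ gives, for each $z\in\R^n$ and a.e. $\xi$,
\[
\langle\nabla W_n(\xi+z)-\nabla W_n(\xi),z\rangle+\kappa|z|^2\ge-2|z|\,m(|z|/2).
\]
The function $W_n*\zeta_\eps$ then satisfies this inequality for all $\xi$ and $z$. Since $V_n*\zeta_\eps$ is convex and $\kappa_k\ge\kappa$, (i) follows.
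\end{proof}

Let $\nu_n=\rho_n\gamma$ and let $P_t^n$ be the Neumann semigroup of $\Delta+\langle b_n,\nabla\rangle$ in $O_n$. It is symmetric with respect to $e^{-U_n}\gamma_n$. Given $f\in\FL$, for large $n$ we can write $f=\varphi\circ\Pi_n$, where the Lipschitz constant of $\varphi$ does not depend on $n$. We define
\[
T_n(t)f=(P_t^n\varphi)\circ\mathsf p_n\circ\Pi_n,
\]
where $\mathsf p_n$ is the nearest point projection onto $\overline{O_n}$. Since $\mathsf p_n$ is $1$-Lipschitz, Theorem \ref{strong} shows that $T_n(t)f\in\FL$ and
\begin{equation}\label{unif}
|T_n(t)f|\le\|f\|_\infty,\qquad|D_RT_n(t)f|\le C\,{\rm Lip}(\varphi)\qquad\gamma\text{-a.e. in }X .
\end{equation}

\begin{thm}\label{approx}
For $f\in\FL$ and $t>0$, $T_n(t)f$ converges to $T_\Om(t)f$ weakly in $D^{1,2}(\Om,\nu)$. Moreover $T_\Om(t)f\in D^{1,p}(\Om,\nu)$ for every $p\in[1,\infty)$.
\end{thm}

\begin{proof}
By Lemma \ref{density}(ii), replacing $\nu_n$ by $\nu$ in integrals of uniformly bounded functions produces an error that vanishes as $n\to\infty$.

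Let $\lambda>0$ and $z_n=\int_0^\infty e^{-\lambda t}T_n(t)f\,dt$. By \eqref{unif}, $z_n\in\FL$, and $z_n$ and $D_Rz_n$ are bounded uniformly in $n$. For $\psi\in\FC$ and large $n$, the resolvent equation in $O_n$ gives
\[
\int_X\big(\lambda z_n\psi+\langle D_Rz_n,D_R\psi\rangle-f\psi\big)d\nu_n=0 .
\]
Hence every weak limit point of $(z_n)$ in $D^{1,2}(\Om,\nu)$ equals $(\lambda-L_\Om)^{-1}f$, and the whole sequence converges weakly to this function.

Fix a bounded Borel function $g$ on $X$. The functions $t\mapsto\int_XgT_n(t)f\,d\nu_n$ are uniformly bounded. They are also equicontinuous, because the spectral theorem gives
\[
\|T_n(t)f-T_n(s)f\|^2_{L^2(\nu_n)}\le|t-s|\int_X|D_Rf|^2d\nu_n .
\]
We have just seen that their Laplace transforms converge to the Laplace transform of $\int_\Om gT_\Om(t)f\,d\nu$. By the Arzel\`a--Ascoli theorem and the injectivity of the Laplace transform, the functions themselves converge to $\int_\Om gT_\Om(t)f\,d\nu$. Together with \eqref{unif}, this proves the weak convergence.

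By Mazur's lemma, suitable convex combinations of the $T_n(t)f$ converge strongly in $D^{1,2}(\Om,\nu)$. They satisfy \eqref{unif}, so they converge in every $D^{1,p}(\Om,\nu)$.
\end{proof}

\section{Pointwise estimates for the gradient}

In this section we prove the main result and its gradient-function counterpart, and we then discuss their sharpness. Recall that $a$, $A$, $C$ and $\Lambda$ depend only on $m$ and $\ell$.

\begin{thm}\label{main}
Assume Hypotheses \ref{hR}, \ref{hm} and \ref{hU}. For every $p\in[1,\infty)$, $f\in D^{1,p}(\Om,\nu)$ and $t>0$, the function $T_\Om(t)f$ belongs to $D^{1,p}(\Om,\nu)$ and, $\nu$-a.e. in $\Om$,
\begin{equation}\label{maineq}
|D_RT_\Om(t)f|^p\le A(t)^p\,T_\Om(t)|D_Rf|^p\le C^pe^{-p\Lambda t}\,T_\Om(t)|D_Rf|^p .
\end{equation}
\end{thm}

\begin{proof}
First let $f\in\FC$, so that $|D_Rf|\in\FL$. By Theorem \ref{strong},
\[
|D_RT_n(t)f|\le A(t)T_n(t)|D_Rf|\qquad\nu_n\text{-a.e.}
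\]
Multiply by a bounded Borel function $g\ge0$ and integrate with respect to $\nu_n$. By \eqref{unif} we may replace $\nu_n$ by $\nu$, with a vanishing error. The functional $u\mapsto\int_\Om g|D_Ru|d\nu$ is weakly lower semicontinuous in $D^{1,2}(\Om,\nu)$, so Theorem \ref{approx} gives
\[
\int_\Om g|D_RT_\Om(t)f|\,d\nu\le A(t)\int_\Om g\,T_\Om(t)|D_Rf|\,d\nu .
\]
Since $g$ is arbitrary, this is the first inequality in \eqref{maineq} for $p=1$. Jensen's inequality gives it for all $p$, and the second inequality is \eqref{const}.

Now let $f_j\in\FC$ converge to $f$ in $D^{1,p}(\Om,\nu)$. Integrating \eqref{maineq} for $f_i-f_j$, we see that $(T_\Om(t)f_j)$ is a Cauchy sequence in $D^{1,p}(\Om,\nu)$. Its limit is $T_\Om(t)f$. Also $T_\Om(t)|D_Rf_j|^p\to T_\Om(t)|D_Rf|^p$ in $L^1(\Om,\nu)$. We conclude by passing to a subsequence along which both sides converge a.e.
\end{proof}

The theorem gives new information for convex potentials too.

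\begin{cor}
Let $\Om$ be any non-empty open convex set and let $U$ be convex and continuous in $\Om$. Then \eqref{old} holds. If moreover $R={\rm Id}$ and $\Om$ has finite diameter $d$, then \eqref{maineq} holds with $C$ and $\Lambda$ depending only on $\lambda_1$ and $d$, and
\[
\Lambda>\frac1{\lambda_1},\qquad\Lambda\ge\frac1{2\lambda_1}+\frac{\pi^2}{d^2}.
\]
\end{cor}

\begin{proof}
The first claim follows from Remark \ref{convex}. For the second, take $m(r)=-\kappa r$ with $\kappa=\lambda_1^{-1}$, and $\ell=d/2$. The bounds on the eigenvalue are known (see \cite{AN}), and we recall the argument. If $\psi$ is the first eigenfunction of $\M$, then $v=\psi'$ solves
\[
-v''+\kappa rv'=(\Lambda-\kappa)v,\qquad v'(0)=v(\ell)=0 .
\]
Hence $(\Lambda-\kappa)\int v^2d\sigma=\int v'^2d\sigma>0$. The function $y=ve^{-\kappa r^2/4}$ satisfies the same boundary conditions and solves $-y''+\kappa^2r^2y/4=(\Lambda-\kappa/2)y$. So $\Lambda-\kappa/2\ge\pi^2/(2\ell)^2$.
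\end{proof}

\begin{thm}\label{function}
Let $t>0$. If $f$ is measurable and $0\le f\le1$, then
\begin{equation}\label{revinf}
|D_RT_\Om(t)f|\le a(t)\,\I(T_\Om(t)f)\qquad\nu\text{-a.e. in }\Om .
\end{equation}
If $p\in(1,\infty)$ and $f\in L^p(\Om,\nu)$, then $T_\Om(t)f\in D^{1,p}(\Om,\nu)$ and
\begin{equation}\label{gfinf}
|D_RT_\Om(t)f|^p\le\|G\|_{p'}^p\,a(t)^p\,T_\Om(t)|f|^p\qquad\nu\text{-a.e. in }\Om .
\end{equation}
\end{thm}

\begin{proof}
For $f\in\FC$ we repeat the first part of the proof of Theorem \ref{main}, starting from Proposition \ref{reverse} and from \eqref{gf}. The right hand sides are now continuous concave functions of $T_n(t)f$ and of $T_n(t)|f|^p$, respectively. Their integrals against $g\,d\nu$ are weakly upper semicontinuous in $L^2(\Om,\nu)$, so the inequalities pass to the limit.

In general we approximate $f$ in $L^p(\Om,\nu)$ by functions $f_j\in\FC$. For \eqref{revinf} we take $p=2$ and $0\le f_j\le1$. By \eqref{gfinf} for $f_i-f_j$, the sequence $(T_\Om(t)f_j)$ converges in $D^{1,p}(\Om,\nu)$, and we conclude as before.
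\end{proof}

For convex $U$ we have $a(t)\le(2t)^{-1/2}$, so \eqref{gfinf} contains \cite[Theorem 3.3]{AFP} with $K_p=2^{-p/2}\|G\|_{p'}^p$.

\begin{prop}\label{sharp}
Suppose that $\kappa=r_1^2/\lambda_1$, as is the case for $R=Q^{1/2}$ and for $R={\rm Id}$. Let $\Om=X$ and $U(x)=-K|\Pi_1x|$ with $K\ge0$, and take $m(r)=K-\kappa r$, $\ell=\infty$. Then in \eqref{maineq} the rate $\Lambda$ cannot be replaced by a larger number, whatever the constant $C$ and the exponent $p$. If $K=0$, the constant in \eqref{gfinf} is optimal for every $p$ and $t$.
\end{prop}

\begin{proof}
The measure $\nu$ is a product, and the density of $\xi=\Pi_1x$ is proportional to $e^{M(|\xi|)}$. Let $f=\varphi(\xi)$ with $\varphi=\tanh$. Then $T_X(t)f$ is the odd extension of $e^{-t\M}\varphi$, evaluated at $\xi$. If \eqref{maineq} holds with a rate $\Lambda_1$, then $|e^{-t\M}\varphi(r)|\le ce^{-\Lambda_1t}r$ for some $c$. The operator $\M$ has compact resolvent, and its first eigenfunction $\psi$ is positive. Thus
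\[
0<e^{-\Lambda t}\int\varphi\psi\,d\sigma=\int\psi\,e^{-t\M}\varphi\,d\sigma\le ce^{-\Lambda_1t}\int r\psi\,d\sigma
\]
for all $t$, and $\Lambda_1\le\Lambda$.

If $K=0$, Mehler's formula gives $T_X(t)f=\E[\varphi(e^{-\kappa t}\xi+B(t)G)]$ for $f=\varphi(\xi)$. The derivative in $\xi$ at $\xi=0$ is $a(t)\E[G\varphi(B(t)G)]$. For $\varphi(\xi)=|\xi|^{p'-1}{\rm sign}\,\xi$, the two sides of \eqref{gfinf} are continuous in $\xi$, and they are equal and positive at $\xi=0$.
\end{proof}

\section{Functional inequalities and Wasserstein contraction}

We first derive the analogues of the consequences drawn in \cite[Section 4]{AFP}. These are less new than the pointwise estimates. The stability of logarithmic Sobolev inequalities under Lipschitz perturbations goes back to Aida and Shigekawa \cite{AS}, and in finite dimension the bound on the spectral gap is due to Chen and Wang \cite{CW}. Put $\bar\nu=\nu/\nu(\Om)$ and $\bar\nu(f)=\int_\Om f\,d\bar\nu$.

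\begin{prop}
With $B_\infty$ as in \eqref{const}, the following hold.
\begin{enumerate}[\rm(i)]
\item $\I(\bar\nu(f))\le\bar\nu(\I(f))+B_\infty\bar\nu(|D_Rf|)$ for $f\in D^{1,1}(\Om,\nu)$ with $0\le f\le1$.
\item $\bar\nu(f^2\log f^2)-\bar\nu(f^2)\log\bar\nu(f^2)\le2B_\infty^2\bar\nu(|D_Rf|^2)$ for $f\in D^{1,2}(\Om,\nu)$.
\item $T_\Om(t)$ is a contraction from $L^{p_1}(\bar\nu)$ to $L^{p_2}(\bar\nu)$ if $1<p_1\le p_2\le1+(p_1-1)e^{2t/B_\infty^2}$.
\item $\|T_\Om(t)f-\bar\nu(f)\|_{L^2(\bar\nu)}\le e^{-\Lambda t}\|f-\bar\nu(f)\|_{L^2(\bar\nu)}$ for $f\in L^2(\Om,\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f\in\FL$, and write \eqref{bobkov} and \eqref{llsi} for $P_t^n$. As $t\to\infty$, $P_t^n$ converges to the mean with respect to $e^{-U_n}\gamma_n$ on $O_n$. This gives (i) and (ii) for the normalisation of $\nu_n$, and Lemma \ref{density}(ii) gives them for $\bar\nu$. Density, truncation and Fatou's lemma extend them to the stated classes.

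Statement (iii) follows from (ii) by Gross' theorem (see \cite[Theorem 5.2.3]{BGL}).

Integrating \eqref{maineq} with $p=2$ gives $\bar\nu(|D_RT_\Om(t)f|^2)\le C^2e^{-2\Lambda t}\bar\nu(|D_Rf|^2)$ for all $t>0$. By the spectral theorem, $-L_\Om$ has no spectrum in $(0,\Lambda)$. By (ii) its kernel consists of the constants, and (iv) follows.
\end{proof}

We finally turn to the question in \cite{Wa}. For $p\in[1,\infty]$, the distance $\mathcal W_p(\mu_1,\mu_2)$ is the infimum of the $L^p$ norm of $|x-y|$ over all couplings of the probability measures $\mu_1$ and $\mu_2$ on $\R^n$.

\begin{thm}\label{wass}
Let $m$ satisfy Hypotheses \ref{hm} with $\ell=\infty$. Let $b:\R^n\to\R^n$ be Borel and locally bounded, and assume the inequality in \eqref{drift} for all $x,y\in\R^n$. Let $P_t$ be the transition semigroup of
\[
dY_t=b(Y_t)\,dt+\sqrt2\,d\beta_t,
\]
where $\beta$ is a standard Brownian motion. Then for all $p\in[1,\infty]$, $t>0$ and probability measures $\mu_1,\mu_2$,
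\[
\mathcal W_p(\mu_1P_t,\mu_2P_t)\le A(t)\mathcal W_p(\mu_1,\mu_2)\le Ce^{-\Lambda t}\mathcal W_p(\mu_1,\mu_2).
\]
In particular, this holds under \eqref{eberle}, with $C$ and $\Lambda>0$ depending only on $K_1$, $K_2$ and $r_0$.
\end{thm}

\begin{proof}
\emph{Step 1.} Since $\langle b(x),x\rangle\le(|b(0)|+2\sup m)|x|$, the equation has a non-explosive solution, which is unique in law by Girsanov's theorem. The fields $b_j=b*\zeta_{1/j}$ are smooth and satisfy \eqref{drift}. They converge to $b$ a.e. and are locally bounded uniformly in $j$. Let $P_t^j$ be the Neumann semigroup of $\Delta+\langle b_j,\nabla\rangle$ in the ball of radius $j$ centred at $0$.

Stop the processes started at $x$ at the exit time $\tau$ from a fixed ball. For large $j$, the relative entropy of the stopped law for $b$ with respect to the stopped law for $b_j$ is $\frac14\E\int_0^{t\wedge\tau}|b-b_j|^2(Y_s)ds$. This tends to $0$, because $Y_s$ has a density. By Pinsker's inequality and non-explosion, $P_t^j(x,\cdot)\to P_t(x,\cdot)$ in total variation.

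\emph{Step 2.} We follow Kuwada's argument \cite{Ku}. Fix $x,y$ and put $\varrho=A(t)|x-y|$ and $x_s=x+s(y-x)$. Let $d_E$ be the distance from a non-empty closed set $E$, let $\chi\in C_b^2(\R)$ be non-increasing, and let $g_s=\chi(d_E-\varrho s)$. Then $\partial_sg_s\ge\varrho|\nabla g_s|$ a.e. For large $j$, Theorem \ref{strong} gives
\[
\frac d{ds}P_t^jg_s(x_s)\ge\varrho\,P_t^j|\nabla g_s|(x_s)-|x-y|\,|\nabla P_t^jg_s(x_s)|\ge0 .
\]
So $P_t^jg_0(x)\le P_t^jg_1(y)$. Let $j\to\infty$, and then let $\chi$ decrease to $1_{(-\infty,0]}$. We obtain
\[
P_t(x,E)\le P_t(y,\{d_E\le\varrho\}).
\]
By Strassen's theorem \cite{St}, the validity of this inequality for all closed $E$ is equivalent to the existence of a coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ concentrated on the pairs at distance at most $\varrho$. Choosing these couplings measurably in $(x,y)$ and integrating against any coupling of $\mu_1$ and $\mu_2$ proves the estimate.

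Under \eqref{eberle}, take $m(r)=K_1r$ for $r\le r_0/2$ and $m(r)=-K_2r$ for $r\ge r_0$, and let $m$ be affine in between.
\end{proof}

By a change of time, Theorem \ref{wass} applies at every positive noise intensity. Its couplings are constructed at a fixed time, so it does not conflict with the negative results on synchronous coupling in \cite{Mo2}.

\begin{thebibliography}{99}

\bibitem{AS} S. Aida, I. Shigekawa, \emph{Logarithmic Sobolev inequalities and spectral gaps: perturbation theory}, J. Funct. Anal. \textbf{126} (1994), 448--475.

\bibitem{AC} B. Andrews, J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{AN} B. Andrews, L. Ni, \emph{Eigenvalue comparison on Bakry--Emery manifolds}, Comm. Partial Differential Equations \textbf{37} (2012), 2081--2092.

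\bibitem{AFP} L. Angiuli, S. Ferrari, D. Pallara, \emph{Gradient estimates for perturbed Ornstein--Uhlenbeck semigroups on infinite-dimensional convex domains}, J. Evol. Equ. \textbf{19} (2019), 677--715. Numbering and statements refer to arXiv:1807.07780.

\bibitem{BBBC} D. Bakry, F. Baudoin, M. Bonnefont, D. Chafa\"{\i}, \emph{On gradient bounds for the heat kernel on the Heisenberg group}, J. Funct. Anal. \textbf{255} (2008), 1905--1938.

\bibitem{BE} D. Bakry, M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, Analysis and geometry of Markov diffusion operators, Springer, 2014.

\bibitem{BL} D. Bakry, M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

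\bibitem{BY} F. Baudoin, G. Yang, \emph{Li--Yau inequalities on Dirichlet spaces}, arXiv:2612.09973 (2026).

\bibitem{Bog} V. I. Bogachev, Gaussian measures, American Mathematical Society, 1998.

\bibitem{Cap} G. Cappa, \emph{On the Ornstein--Uhlenbeck operator in convex sets of Banach spaces}, arXiv:1503.02836 (2015).

\bibitem{CW} M.-F. Chen, F.-Y. Wang, \emph{Estimation of spectral gap for elliptic operators}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1239--1267.

\bibitem{DZ} G. Da Prato, J. Zabczyk, Second order partial differential equations in Hilbert spaces, Cambridge University Press, 2002.

\bibitem{Eb} A. Eberle, \emph{Reflection couplings and contraction rates for diffusions}, Probab. Theory Related Fields \textbf{166} (2016), 851--886.

\bibitem{Ku} K. Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. \textbf{258} (2010), 3758--3774.

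\bibitem{LuW} J. Lu, Y. Wang, \emph{Long-time reverse transportation inequalities for non-globally-dissipative Langevin dynamics}, arXiv:2512.18598 (2025).

\bibitem{LW} D. Luo, J. Wang, \emph{Exponential convergence in $L^p$-Wasserstein distance for diffusion processes without uniformly dissipative drift}, Math. Nachr. \textbf{289} (2016), 1909--1926.

\bibitem{Mo1} P. Monmarch\'e, \emph{Wasserstein contraction and Poincar\'e inequalities for elliptic diffusions at high temperature}, arXiv:2201.07523 (2022).

\bibitem{Mo2} P. Monmarch\'e, \emph{Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity}, arXiv:2603.00773 (2026).

\bibitem{Mu} B. Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{St} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

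\bibitem{Ta} H. Tanaka, \emph{Stochastic differential equations with reflecting boundary condition in convex regions}, Hiroshima Math. J. \textbf{9} (1979), 163--177.

\bibitem{Wa} F.-Y. Wang, \emph{Exponential contraction in Wasserstein distances for diffusion semigroups with negative curvature}, Potential Anal. \textbf{53} (2020), 1123--1144; arXiv:1603.05749.

\end{thebibliography}
\end{document}
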